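\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\LQ}{\mathcal L_Q}
\newcommand{\rd}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\im}{im}

\title{Cyclic Minimal Models of Relative $L_\infty$-Algebras\\
and Elliptic Field Theories with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfonsi, Borsten, Kim, Wolf, and Young proposed that a field theory with
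boundary is a cyclic relative $L_\infty$-algebra whose minimal model encodes
the tree-level amplitudes, the two-point function included. They left open
whether the cyclic structure survives in the minimal model. For a general
propagator it does not. We prove that a cyclic minimal model exists whenever
a linear duality condition holds, also for infinite-dimensional cohomology.
It is unique up to isomorphism and homotopy over a fixed boundary, and it is
equivalent to one function solving a Hamilton--Jacobi master equation. For
elliptic Batalin--Vilkovisky theories on compact domains, with arbitrary local
interactions, we prove the duality under a necessary and sufficient condition
on the boundary ghosts. This covers all such theories without gauge symmetry,
as well as Chern--Simons theory, Yang--Mills theory, and Einstein gravity.
\end{abstract}

\tableofcontents

\section{Introduction and results}

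Without a boundary, a perturbative field theory is a cyclic
$L_\infty$-algebra, and its tree-level amplitudes are the Taylor coefficients
of the action of its minimal model. This statement rests on a theorem: the
minimal model can be chosen cyclic, and it is unique up to
isomorphism~\cite{Kajiura,KS}.

To include boundaries, and with them the two-point function, Alfonsi, Borsten,
Kim, Wolf, and Young~\cite{ABKWY} introduced cyclic relative
$L_\infty$-algebras. These consist of a bulk algebra, a boundary algebra, a
morphism $\pi$ between them, and pairings whose failures of cyclicity cancel.
Their generalised scattering amplitudes are read off from the relative minimal
model. Two things are missing from this picture. First, the corresponding
theorem: the authors note that preserving the cyclic structure needs more
work, and do not carry this out. Section~\ref{sec:example} shows that their
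transfer formulae can violate Bose symmetry. Second, the framework is set up
only in examples, and no minimal model is given for Yang--Mills theory.

We fill both gaps. The results are as follows.
\begin{enumerate}
\item Every relative algebra that satisfies a linear form of
Poincar\'e--Lefschetz duality has a cyclic minimal model
(Theorem~\ref{thm:minimal}). The original pairings may be field-dependent, but
those of the minimal model are constant. Its action is the on-shell action,
with an explicit boundary correction. It is invariant under quasi-isomorphisms
over a fixed boundary.
\item These minimal models correspond bijectively to the solutions of
\begin{equation}\label{eq:HJ}
  \tfrac12\{S^\circ,S^\circ\}=\Theta\Big(q,\frac{\partial S^\circ}{\partial q}\Big),
\end{equation}
where $S^\circ$ is a function of sources $q$ and bulk zero modes $y$, and
$\Theta$ is the reduced boundary charge (Proposition~\ref{prop:HJ}).
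\item An elliptic Batalin--Vilkovisky (BV) theory on a compact domain
satisfies the duality if and only if its boundary differentials in the ghost
degrees have generalised inverses (Theorem~\ref{thm:elliptic}). No elliptic
boundary condition is needed, and the interactions may contain any number of
derivatives.
\end{enumerate}
Table~\ref{tab} gives the resulting dictionary. All statements concern tree
level and formal power series in the fields. We do not treat loops, nor
boundaries at infinity unless a conformal transformation brings them to finite
distance.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Homotopy algebra & Field theory\\
\midrule
polarisation $B\oplus P$ of the boundary cohomology & sources and responses\\
kernel $Y$ of $\pi$ on cohomology & bulk zero modes\\
reduction of the boundary algebra & boundary term in the action\\
cyclic minimal model & amplitudes with $n\geq2$ legs\\
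homotopy Jacobi and morphism identities & the Ward identities~\eqref{eq:HJ}\\
\bottomrule
\end{tabular}
\caption{The dictionary established in this paper.}\label{tab}
\end{table}

\paragraph{Related works.}
The structural equations are those of the BV--BFV formalism of Cattaneo, Mnev,
and Reshetikhin~\cite{CMR1}. The picture of a moduli space fibred over a
Lagrangian with odd symplectic fibres is theirs, under regularity assumptions.
States depending on boundary values and residual fields appear in~\cite{CMR2},
and Hamilton--Jacobi actions of constrained systems in~\cite{CMW}. The
Wess--Zumino terms that we meet are studied in~\cite{MSW}.

The closest precedent for our normal form is the Lagrangian neighbourhood
theorem of Joyce and Safronov~\cite{JS}. It concerns locally finitely presented
derived schemes, which have no ghosts, and it is only partial for the unshifted
symplectic forms needed here. A noncommutative version for finite-dimensional
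cohomology is in~\cite{KTV}. Our proof uses the same kind of Darboux--Moser
induction as these works and~\cite{KS}. The new points are that it allows
ghosts and infinite-dimensional cohomology, and that its hypotheses can be
proved for field theories. For the latter we adapt the Calder\'on--Seeley
method~\cite{Seeley}, the transmission property~\cite{BdM}, and the
Mayer--Vietoris argument of Andreotti and Hill~\cite{AH}.

Chiaffrino, Ersoy, and Hohm~\cite{CEH} obtain on-shell actions by homotopy
transfer to a non-minimal algebra; we compare with this in
Section~\ref{sec:scalar}. Recent work on integrable models discusses relative
algebras~\cite{ABJKWY} and transfers cyclic structures after imposing boundary
conditions~\cite{BSV}.

\section{Cyclic relative \texorpdfstring{$L_\infty$}{L-infinity}-algebras}

\subsection{A motivating example}\label{sec:example}

Take the cubic scalar theory of~\cite{ABKWY} on $M=[0,1]$, with mass zero and
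coupling $\lambda$. The boundary algebra consists of Cauchy data, with
\[
  \langle\pi_1u,\pi_1v\rangle_\partial=u(0)v'(0)-u(1)v'(1).
\]
The bulk cohomology consists of the affine functions and contains no
antifields. The bulk pairing therefore vanishes on it, and we must allow
degenerate bulk pairings in minimal models.

Use the Green's operator $(Gu)(t)=\int_0^t(t-s)u(s)\,\rd s$ as contracting
homotopy. The transfer formulae of~\cite{ABKWY} give
$\pi^\circ_2(u,v)=\pm\lambda\pi_1G(uv)$. Their three-point amplitude is then,
up to an overall sign,
\[
  [u_1,u_2,u_3]=\lambda u_1(1)\int_0^1u_2u_3\,\rd s
  +\lambda u_3'(1)\int_0^1(1-s)u_1u_2\,\rd s .
\]
For $u=1$ and $v=1-t$ this gives $[u,u,v]=0$ and $[u,v,u]=\lambda/2$. So the
transferred structure is not cyclic. Here the Dirichlet propagator cures the
problem. With gauge symmetry or derivative interactions, the pairings, the
morphism, and the coordinates have to be adjusted together.

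\subsection{Basic definitions}

\paragraph{Admissible maps.}
Each real graded vector space $U$ will come with a graded subspace $U'$ of its
dual that separates points. Its elements are the \emph{admissible}
functionals. Subspaces carry the restricted functionals, and the admissible
functionals on $U'$ are given by $U$. A multilinear map is \emph{admissible}
if, in each argument with the others fixed, it pulls admissible functionals
back to admissible ones. Compositions and transposes of admissible maps are
admissible. Taking the full dual makes every map admissible, which suffices
when the cohomologies are finite-dimensional. From now on, all maps and forms
are required to be admissible.

A linear map $T$ is \emph{regular} if it has a generalised inverse $g$, that
is, $TgT=T$. Then $gT$ and $Tg$ are projectors, so $\ker T$ and $\im T$ have
admissible complements. In particular, a complex with regular differential
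$\mu_1$ splits as $H\oplus C$, where $H$ represents the cohomology and $C$ has
a contracting homotopy $h$. This is the deformation retract that homotopy
transfer requires.

\begin{lemma}\label{lem:rank}
If $T-TgT$ has finite rank for some $g$, then $T$ is regular.
\end{lemma}

\begin{proof}
Since admissible functionals separate points, the finite-rank map $R=T-TgT$
has a generalised inverse $g'$. Expanding $R=Rg'R$ shows that
$g+(1-gT)g'(1-Tg)$ is a generalised inverse of $T$.
\end{proof}

\paragraph{Weakly cyclic algebras.}
We shift degrees so that fields have degree $0$ and ghosts negative degree. An
$L_\infty$-algebra is then a space $E$ with a formal homological vector field
$Q$, whose Taylor coefficients are the brackets $\mu_n$. A morphism $\pi$ is a
formal map intertwining these vector fields, with Taylor coefficients $\pi_n$.
We write $\delta$ for the de Rham differential on formal differential forms,
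and $\LQ=\iota_Q\delta-\delta\iota_Q$. The \emph{weight} of a Taylor
coefficient is its total number of arguments. Contraction with the Euler
vector field shows that closed forms of positive weight have admissible
primitives.

\begin{definition}\label{def:cyclic}
A \emph{weakly cyclic relative $L_\infty$-algebra} is a morphism
$\pi\colon(E,Q)\to(F,Q_\partial)$ with a closed two-form $\omega$ of degree
$-1$ on $E$ and a one-form $\alpha$ of degree $0$ on $F$, vanishing at the
origin, such that $\Omega\coloneqq-\delta\alpha$ satisfies
\begin{equation}\label{eq:BVBFV}
  \LQ\omega+\pi^*\Omega=0,\qquad \mathcal L_{Q_\partial}\Omega=0 .
\end{equation}
We call $(\pi,\omega)$ a \emph{structure over $F$}. Its \emph{action} $S$ and
the \emph{boundary charge} $\Theta$ are the functions without constant term
given by
\begin{equation}\label{eq:action}
  \delta S=\iota_Q\omega+\pi^*\alpha,\qquad
  \delta\Theta=\iota_{Q_\partial}\Omega .
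\end{equation}
The algebra is \emph{cyclic} if $\omega$ is constant and
$\alpha=\langle\delta z,z\rangle_\partial$ for a bilinear form on $F\ni z$.
\end{definition}

The equations~\eqref{eq:BVBFV} say exactly that the right-hand sides
in~\eqref{eq:action} are closed. In the cyclic case $\omega$ is a pairing
$\langle-,-\rangle$, and the Taylor coefficients of
$\iota_Q\omega+\pi^*\alpha$ are
\begin{equation}\label{eq:amplitude}
  [x_1,\dots,x_n]=\langle x_1,\mu_{n-1}(x_2,\dots,x_n)\rangle
  +\sum_{\substack{I\sqcup J=\{2,\dots,n\}\\ J\neq\emptyset}}
  \pm\langle\pi_{|I|+1}(x_1,x_I),\pi_{|J|}(x_J)\rangle_\partial ,
\end{equation}
with Koszul signs. Closedness means that these are cyclic, and they are then
the Taylor coefficients of $S$. The formula in~\cite{ABKWY} sums only over
consecutive splittings of the arguments. The two formulae agree if
\begin{equation}\label{eq:literal}
  \langle\pi_k(\cdots),-\rangle_\partial=0\quad\text{for all }k\geq2 .
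\end{equation}
This holds for the original algebras in the examples of~\cite{ABKWY}, and it
will hold for our minimal models.

\paragraph{Homotopies.}
Let $\tau=\rd t$. A \emph{homotopy} is a morphism $\Pi=\pi^t+\tau\xi^t$ from
$\tau\partial_t+Q$ to $Q_\partial$, with Taylor coefficients polynomial in
$t$. Equivalently, $\pi^0$ is a morphism and
\begin{equation}\label{eq:flow}
  \partial_t\pi^t=D\xi^t\cdot Q+DQ_\partial(\pi^t)\cdot\xi^t .
\end{equation}
Given $\pi^0$ and any formal map $\xi^t$ of degree $-1$ without constant term,
this equation is solved uniquely, order by order. For a form $\beta$ on $F$,
write $\Pi^*\beta=(\pi^t)^*\beta+\tau k_t\beta$ and $k=\int_0^1k_t\,\rd t$.
Since $\Pi^*$ commutes with $\delta$ and with the Lie derivatives,
\begin{equation}\label{eq:homotopy}
  (\pi^1)^*-(\pi^0)^*=\LQ k+k\mathcal L_{Q_\partial},\qquad k\delta=-\delta k .
\end{equation}
Hence, for any closed two-form $\kappa$ of degree $-2$, the move
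\begin{equation}\label{eq:move}
  (\pi^0,\omega)\longmapsto(\pi^1,\omega-k\Omega+\LQ\kappa)
\end{equation}
preserves~\eqref{eq:BVBFV}. Structures over $F$ are \emph{homotopic} if they
are related by chains of such moves. We allow infinite chains in which the
orders of $\xi$ and $\kappa$ tend to infinity.

A \emph{solution} is a zero $x$ of $Q$ in $E^0\otimes\mathfrak m$, where
$\mathfrak m$ is a nilpotent commutative algebra. A homotopy moves $\pi^0(x)$
along a path $t\mapsto\pi^t(x)$ of gauge-equivalent solutions in $F$.

\begin{lemma}\label{lem:homotopy}
\textup{(a)} At a solution $x$, the move~\eqref{eq:move} changes $S$ by the
integral of $\alpha$ along $t\mapsto\pi^t(x)$.
\textup{(b)} Pullback along a morphism $\tilde E\to E$ preserves homotopy of
structures, and homotopic morphisms give homotopic pullbacks.
\end{lemma}

\begin{proof}
We have $k\Omega=\delta k\alpha$ and
$\mathcal L_{Q_\partial}\alpha=-\delta(\Theta+\iota_{Q_\partial}\alpha)$.
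Also $[\LQ,\iota_Q]=0$ gives
$\iota_Q\LQ\kappa=-\frac12\delta\iota_Q^2\kappa$. By~\eqref{eq:action}
and~\eqref{eq:homotopy}, the action therefore changes by
\[
  k\Theta+k\iota_{Q_\partial}\alpha-\iota_Qk\alpha-\tfrac12\iota_Q^2\kappa
  =\int_0^1\alpha(\partial_t\pi^t)\,\rd t+k\Theta-\tfrac12\iota_Q^2\kappa .
\]
The last term vanishes at a solution. So does $k\Theta$, because $k_t\Theta$
is a derivative of $\Theta$ at $\pi^t(x)$, where
$\delta\Theta=\iota_{Q_\partial}\Omega$ vanishes. This proves~(a).

The first claim of~(b) follows by composing $\Pi$ with the morphism. For
homotopic morphisms $\psi^0,\psi^1$, equation~\eqref{eq:homotopy} gives
$(\psi^1)^*\omega-(\psi^0)^*\omega=\LQ k\omega-k\pi^*\Omega$. This is a
move~\eqref{eq:move} with $\kappa=k\omega$.
\end{proof}

\paragraph{Duality.}
Let $H$ and $H_\partial$ be the cohomologies of $E$ and $F$. Let
$\pi_*\colon H\to H_\partial$ be induced by $\pi_1$, and set $Y=\ker\pi_*$ and
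$\Lambda=\im\pi_*$. Write $\omega_0$ and $\Omega_0$ for the constant parts of
$\omega$ and $\Omega$. By~\eqref{eq:BVBFV}, $\Omega_0$ descends to
$H_\partial$.

\begin{definition}\label{def:Lefschetz}
A weakly cyclic relative algebra is \emph{Lefschetz} if
\begin{itemize}
\item[(L1)] the differentials of $E$ and $F$, and the map $\pi_*$, are regular;
\item[(L2)] $\Omega_0$ induces a bijection $H_\partial\to H_\partial'$, and
$\Lambda^\perp=\Lambda$;
\item[(L3)] every class in $Y$ has a representative in $\ker\pi_1$, and the
pairing $\omega_Y$ given by $\omega_0$ on such representatives induces a
bijection $Y\to Y'$.
\end{itemize}
A \emph{polarisation} is a pair of graded isotropic subspaces with
$H_\partial=B\oplus P=\Lambda\oplus P$.
\end{definition}

The pairing $\omega_Y$ is well defined by the constant term
of~\eqref{eq:BVBFV}. None of these conditions involves the interactions.

\begin{lemma}\label{lem:polarisation}
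A Lefschetz algebra has a polarisation. The projectors belonging to any
polarisation are admissible.
\end{lemma}

\begin{proof}
Let $e$ be an admissible projector onto $\Lambda$. By (L2) it has an
$\Omega_0$-adjoint $e^\dagger$, whose kernel is $\Lambda^\perp=\Lambda$. Thus
$1-e^\dagger$ also projects onto $\Lambda$, and so does
$\tilde e=\frac12(e+1-e^\dagger)$. Since $\tilde e+\tilde e^\dagger=1$, the
space $P=\ker\tilde e=\im\tilde e^\dagger$ is isotropic. Take $B=\Lambda$.

The two projectors of any splitting into isotropic subspaces are adjoint to
one another. They are therefore admissible by (L2).
\end{proof}

\subsection{Reduction of the boundary}

We first recall the decomposition theorem~\cite{Kontsevich,Kajiura}. We
include its proof to check admissibility.

\begin{lemma}\label{lem:decomposition}
If $\mu_1$ is regular, there are coordinates $E\cong H\times C$, tangent to
the identity, in which $Q=Q^\circ+\mu_1$ with $Q^\circ$ a minimal structure on
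$H$. If $i$ and $r$ are the inclusion of $H$ and the projection onto it, then
$ir$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Under $[\mu_1,-]$, the vector fields of order $n$ split into those on $H$,
where the differential vanishes, and a complement. The complement has an
admissible contraction. On vector fields with values in $C$, compose with $h$.
On those with values in $H$ and $l\geq1$ arguments in $C$, precompose with
$h/l$, acting as a derivation.

Suppose that $Q=\mu_1+Q^\circ+R+\cdots$, where $Q^\circ$ lives on $H$ and has
order less than $n$, and $R$ has order $n$. The component of $[Q,Q]=0$ in the
complement gives $[\mu_1,R]=0$. Hence $R=R^\circ+[\mu_1,Z]$ with $R^\circ$ on
$H$. A substitution $x\mapsto x\pm Z(x)$ removes the last term, and we iterate.
The required homotopy is the identity on $H$ and $c\mapsto tc-\tau hc$ on $C$.
\end{proof}

Fix a polarisation, with coordinates $(q,p)\in B\oplus P$. Let
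$\alpha^\circ=\langle\delta q,p\rangle$ be the Liouville form with
$-\delta\alpha^\circ=\Omega^\circ\coloneqq\Omega_0|_{H_\partial}$. It belongs
to the bilinear form
$\langle(q,p),(q',p')\rangle^\circ_\partial=\langle q,p'\rangle$.

\begin{proposition}\label{prop:boundary}
For a Lefschetz algebra, the decomposition of $F$ can be chosen such that
$i_\partial^*\Omega=\Omega^\circ$. For any such choice there are a closed
two-form $\eta$ and a function $f$ on $F$ with
\begin{equation}\label{eq:counterterm}
  \Omega=r_\partial^*\Omega^\circ+\mathcal L_{Q_\partial}\eta,\qquad
  \delta f=\iota_{Q_\partial}\eta+r_\partial^*\alpha^\circ-\alpha .
\end{equation}
The assignment $(\pi,\omega)\mapsto(r_\partial\pi,\omega+\pi^*\eta)$ takes
structures over $F$ to structures over $(H_\partial,\alpha^\circ)$. It
preserves homotopy and replaces $S$ by $S+f\circ\pi$.
\end{proposition}

\begin{proof}
Write the lowest non-constant term of $i_\partial^*\Omega$ as $\delta\lambda$.
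By (L2), $\lambda=\iota_Z\Omega^\circ$ for a unique vector field $Z$. It is
admissible, because every admissible functional is $\Omega^\circ(v,-)$ for
some $v$. The substitution $z\mapsto z-Z(z)$ removes $\delta\lambda$, and we
iterate.

Apply~\eqref{eq:homotopy} to the homotopy of Lemma~\ref{lem:decomposition}.
This gives the first equation in~\eqref{eq:counterterm}, with $\eta=k\Omega$.
That equation shows that the right-hand side of the second is closed, which
defines $f$, normalised by $f(0)=0$. Substituting~\eqref{eq:counterterm}
into~\eqref{eq:BVBFV} and~\eqref{eq:action} gives the claims about the new
structure and its action. Finally, under a move~\eqref{eq:move} the form
$\omega+\pi^*\eta$ changes by $-kr_\partial^*\Omega^\circ+\LQ(\kappa+k\eta)$,
which is again such a move.
\end{proof}

From now on we fix $r_\partial$, $\eta$, and $f$, and $\Theta$ denotes the
charge of $(H_\partial,Q^\circ_\partial,\alpha^\circ)$.

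\subsection{Minimal model and generalised scattering amplitudes}

By (L1) and Lemma~\ref{lem:polarisation}, we may identify $H$ with
$B\oplus Y\ni(q,y)$ in such a way that the $B$-component of $\pi_*$ is $q$. We
extend $\omega_Y$ by zero on $B$. A structure over $H_\partial$ on a minimal
algebra $B\oplus Y$ is in \emph{normal form} if
\[
  \pi^\circ(q,y)=\big(q,p(q,y)\big),\qquad\omega^\circ=\omega_Y .
\]
Such a structure is cyclic. It satisfies~\eqref{eq:literal}, since
$\pi^\circ_k$ takes values in $P$ for $k\geq2$. Its
amplitudes~\eqref{eq:amplitude} are therefore given by the formula
of~\cite{ABKWY}, and they are Bose symmetric.

\begin{theorem}\label{thm:minimal}
Let $(\pi,\omega)$ be a Lefschetz algebra with a polarisation.
\begin{enumerate}
\item[\textup{(i)}] There are a minimal $L_\infty$-structure on $H$, a
quasi-isomorphism $i\colon H\to E$, and a structure $(\pi^\circ,\omega_Y)$ in
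normal form that is homotopic to
$\big(r_\partial\pi i,\,i^*(\omega+\pi^*\eta)\big)$.
\item[\textup{(ii)}] At every solution $x$ in $H$, its action is
\begin{equation}\label{eq:onshell}
  S^\circ(x)=S\big(i(x)\big)+f\big(\pi i(x)\big)+\int_{\gamma_x}\alpha^\circ ,
\end{equation}
where $\gamma_x$ is a path of gauge-equivalent solutions from
$r_\partial\pi i(x)$ to $\pi^\circ(x)$. If $P$ vanishes in degree $-1$, the
path is constant.
\item[\textup{(iii)}] Let $(\tilde\pi,\tilde\omega)$ on $\tilde E$ be another
Lefschetz algebra over $F$. Let $\varphi\colon E\to\tilde E$ be a morphism
that is admissibly invertible on cohomology, with
$(\tilde\pi\varphi,\varphi^*\tilde\omega)$ homotopic to $(\pi,\omega)$. Then,
for any minimal models as in \textup{(i)}, there is an
$L_\infty$-isomorphism $g\colon H\to\tilde H$ with
$(\tilde\pi^\circ g,g^*\omega_{\tilde Y})$ homotopic to
$(\pi^\circ,\omega_Y)$. If $H$ and $H_\partial$ are concentrated in degree
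$0$, then $g$ is the identity of $B$ and $\tilde S^\circ=S^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $i$ from Lemma~\ref{lem:decomposition}, and put
$\hat\pi=r_\partial\pi i$ and $\hat\omega=i^*(\omega+\pi^*\eta)$.

We claim that the constant part of $\hat\omega$ restricts to $\omega_Y$ on
$Y$. Apply the constant term of~\eqref{eq:BVBFV} to
$(r_\partial\pi,\omega+\pi^*\eta)$. It shows that $(\omega+\pi^*\eta)_0$ pairs
exact elements trivially with cocycles whose class lies in $Y$. So we may
evaluate on representatives in $\ker\pi_1$, where $\pi^*\eta$ does not
contribute.

Use the $B$-component of $\hat\pi$ as the coordinate $q$. Suppose inductively
that
\[
  \hat\omega=\omega_Y+\delta\lambda+(\text{terms of weight}>n+1),
\]
where $\lambda$ is a one-form of weight $n+1$ and $n\geq1$. Split
$\lambda=\lambda_B+\lambda_Y$ into its terms containing $\delta q$ and
$\delta y$. For $n=1$, the claim above allows us to take $\lambda_Y=0$. By
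(L2) and (L3),
\[
  \lambda_B=\langle\delta q,\xi\rangle,\qquad\lambda_Y=\iota_Z\omega_Y
\]
for unique maps $\xi\colon H\to P$ and $Z\colon H\to Y$, homogeneous of order
$n$ and of degrees $-1$ and $0$. They are admissible, because every admissible
functional on $P$ or $Y$ is the pairing with a vector of $B$ or $Y$,
respectively. We now take three steps.

First, apply the homotopy generated by $\xi$. Both $Q^\circ$ and
$Q^\circ_\partial$ start at quadratic order, so by~\eqref{eq:flow} the map
$\hat\pi$ changes only at orders $\geq n+1$. Since $\xi$ takes values in $P$,
the form $k\alpha^\circ$ is $\langle\delta q,\xi\rangle$ up to Koszul signs,
which we absorb in $\xi$, and up to terms of higher weight. The
move~\eqref{eq:move} subtracts $k\Omega^\circ=\delta k\alpha^\circ$ from
$\hat\omega$, and so it removes $\delta\lambda_B$.

Second, substitute $y\mapsto y-Z$. This removes $\delta\lambda_Y$ and
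otherwise changes $\hat\omega$ only in weights $>n+1$.

Third, use the $B$-component of the new $\hat\pi$ as the coordinate $q$. This
is a change of order $\geq n+1$, so it does not affect $\hat\omega$ in weights
$\leq n+1$.

The inductive hypothesis now holds for $n+1$. The homotopies and substitutions
at stage $n$ have order at least $n$, so the process converges. Its limit is
in normal form. We absorb the total change of coordinates in $i$ and
$Q^\circ$.

(ii) By Proposition~\ref{prop:boundary}, the initial structure has action
$(S+f\circ\pi)\circ i$. Now apply Lemma~\ref{lem:homotopy}(a). If $P^{-1}=0$,
each $\xi$ vanishes at points of degree $0$. Then~\eqref{eq:flow} vanishes at
solutions.

(iii) Homotopic morphisms agree on cohomology, so $\tilde\Lambda=\Lambda$ and
the polarisation serves for both algebras. Let $\tilde r$ be the projection
belonging to $\tilde\imath$, and put $g=\tilde r\varphi i$. Its linear part
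has an admissible inverse, so $g$ is an isomorphism. By
Lemma~\ref{lem:decomposition}, $\tilde\imath g$ is homotopic to $\varphi i$.
Write $\sigma$ and $\tilde\sigma$ for the structures over $H_\partial$ that
Proposition~\ref{prop:boundary} gives on $E$ and $\tilde E$. That proposition
and Lemma~\ref{lem:homotopy}(b) yield
\[
  g^*(\tilde\pi^\circ,\omega_{\tilde Y})\simeq(\tilde\imath g)^*\tilde\sigma
  \simeq(\varphi i)^*\tilde\sigma\simeq i^*\sigma\simeq(\pi^\circ,\omega_Y).
\]
If $H$ and $H_\partial$ are concentrated in degree $0$, then $Y=0$ by (L3),
and all homotopies are constant. Thus $\tilde\pi^\circ g=\pi^\circ$. The
$B$-component of this equation gives $g=\mathrm{id}$, and
then~\eqref{eq:action} gives $\tilde S^\circ=S^\circ$.
\end{proof}

\paragraph{The master equation.}
Let $W(q,y)$ be a function of degree $0$ that starts with a quadratic term
independent of $y$. Define a map $p_W=\partial W/\partial q$ into $P$, a
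vector field $X_W$ along $Y$, and the bracket by
\[
  \delta W=\iota_{X_W}\omega_Y+\langle\delta q,p_W\rangle,\qquad
  \{W,W\}=\iota_{X_W}^2\omega_Y .
\]

\begin{proposition}\label{prop:HJ}
Passing to the action is a bijection from the minimal algebras on $B\oplus Y$
with a structure in normal form to the functions $W$ as above that
solve~\eqref{eq:HJ}.
\end{proposition}

\begin{proof}
Given $W$, put $\pi=(q,p_W)$. Let $Q$ be the vector field whose $Y$-component
is $X_W$ and whose $B$-component is that of $Q^\circ_\partial\circ\pi$. It has
no linear part. By~\eqref{eq:action} and the morphism property, every normal
form arises in this way from its action.

The defect $R=D\pi\cdot Q-Q^\circ_\partial\circ\pi$ takes values in $P$. Since
$\delta\iota_Q\omega_Y=\pi^*\Omega^\circ$, we have
\[
  \iota_{[Q,Q]}\omega_Y=[\LQ,\iota_Q]\omega_Y
  =2\iota_Q\pi^*\Omega^\circ-\delta\iota_Q^2\omega_Y
  =2\Omega^\circ(R,\delta\pi)-\delta\big(\{W,W\}-2\pi^*\Theta\big).
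\]
If $[Q,Q]=0$ and $R=0$, this gives~\eqref{eq:HJ}.

Conversely, assume~\eqref{eq:HJ}. The left-hand side contains only $\delta y$,
while $\Omega^\circ(R,\delta\pi)$ contains only $\delta q$, so both vanish.
Hence $R=0$ and $[Q,Q]$ has no $Y$-component. As $R=0$, the field $[Q,Q]$ is
$\pi$-related to $[Q^\circ_\partial,Q^\circ_\partial]=0$, so it has no
$B$-component either.
\end{proof}

\begin{remark}
The boundary has to be held fixed in Theorem~\ref{thm:minimal}(iii). Suppose
that $H$ and $H_\partial$ are concentrated in degree $0$. Then
$(q,p)\mapsto(q,p-\partial S^\circ_{\geq3}/\partial q)$ is an automorphism of
$H_\partial$ that preserves $\Omega^\circ$. It carries the interacting minimal
model to the free one. The amplitudes are therefore not invariants of the
abstract isomorphism class of the relative minimal model.
\end{remark}

\section{Elliptic field theories}

\subsection{The relative algebra of a field theory}

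Let $N$ be a closed manifold, and let $M\subset N$ be a compact domain with
smooth boundary $\Sigma$. Following~\cite{Costello}, an \emph{elliptic BV
theory} consists of the following data.
\begin{itemize}
\item A graded vector bundle of finite rank on $N$, with a non-degenerate
density-valued pairing of degree $-1$. Its sections $\Gamma(N)$ form an
elliptic complex, or a direct sum of such, whose differential $\mu_1$ is
cyclic for the integrated pairing. The order of $\mu_1$ is positive and may
depend on the degree.
\item A homological vector field $Q$ on $E=\Gamma(M)$ with linear part
$\mu_1$, whose Taylor coefficients are multidifferential operators.
\item A local action $S$ on $M$ that starts at quadratic order and may include
local boundary terms. It satisfies $\delta S=\iota_Q\omega$ for variations
supported in the interior, where $\omega$ is the pairing integrated over $M$.
\end{itemize}
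Only the linear theory has to extend to $N$.

Let $F$ be the space of infinite jets of sections along $\Sigma$. The jet map
$\pi\colon E\to F$ is surjective by Borel's lemma, and $Q$ descends to $F$.
Let $F'$ consist of the integrals over $\Sigma$ of finitely many normal
derivatives against smooth coefficients. Let $E'$ consist of the sums of such
functionals and of those of the form $\omega(u,-)$ with $u\in E$. Integration
by parts shows that all local expressions are admissible.

It also shows that each Taylor coefficient of $\delta S-\iota_Q\omega$ is an
integral over $\Sigma$. So $\delta S-\iota_Q\omega=\pi^*\alpha$ for a unique
$\alpha$. Applying $\delta$ gives the first equation in~\eqref{eq:BVBFV}. The
second follows from $\LQ^2=0$ and the injectivity of $\pi^*$. We thus have a
weakly cyclic relative algebra with action $S$.

We say that the gauge symmetry is \emph{irreducible of finite type} if
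$E^k=0$ for $k<-1$ and, near $\Sigma$, there are a vector bundle with
connection $\nabla$ and differential operators $j$, $e$, $D$ such that on
ghosts
\[
  ej=1,\qquad\nabla j=D\mu_1 .
\]

\begin{theorem}\label{thm:elliptic}
The relative algebra of an elliptic BV theory is Lefschetz if and only if
$\mu_1\colon F^k\to F^{k+1}$ is regular for every $k<0$. This is the case if
there are no ghosts, or if the gauge symmetry is irreducible of finite type.
All these theories therefore have cyclic minimal models as in
Theorem~\ref{thm:minimal}.
\end{theorem}

\subsection{Proof of duality}

Let $E_-$ be the space of smooth sections on $\overline{N\setminus M}$, with
its jet map $\pi_-$ and with $E_-'$ defined like $E'$. The pairing identifies
$F'$ with the finite sums of multiple layers on $\Sigma$ with smooth
densities. Extending sections by zero, we regard
\[
  \cP=E\oplus E_-\oplus F',\qquad\text{with}\quad\cP'=E'\oplus E_-'\oplus F,
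\]
as a space of distributions on $N$. Differential operators act admissibly on
it.

\begin{lemma}\label{lem:transmission}
There is an admissible map $G\colon\cP\to\cP$ that preserves $\Gamma(N)$ and
satisfies $\mu_1G+G\mu_1=1-\Pi_0$, where $\Pi_0$ has finite rank and image in
$\Gamma(N)$.
\end{lemma}

\begin{proof}
We treat each elliptic summand separately. Choose bundle metrics and a volume
form. In each degree, choose positive integers $a,b$ such that
$\Delta=(\mu_1\mu_1^*)^a+(\mu_1^*\mu_1)^b$ has both terms of order $2m$, with
$m$ independent of the degree. Then $\Delta$ is elliptic and self-adjoint, and
it commutes with $\mu_1$. Let $\Pi_0$ be the orthogonal projector onto its
kernel and $\Delta^{-1}$ its Green's operator. The operator
$G=\mu_1^*(\mu_1\mu_1^*)^{a-1}\Delta^{-1}$ satisfies the stated identity on
distributions. It remains to show that $\Delta^{-1}$ preserves $\cP$ and is
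admissible.

Take a collar coordinate $s$ with $M=\{s\geq0\}$. Put $\chi_l=s_+^l/l!$ for
$l\geq0$, and extend this to negative $l$ by $\chi_{l-1}=\partial_s\chi_l$. By
Borel's lemma, $\cP/\Gamma(N)$ is the space of formal series
$\sum_{l\geq l_0}u_l\chi_l$ with $u_l$ smooth on $\Sigma$. The admissible
functionals that vanish on $\Gamma(N)$ are the sums
$\sum_{l\leq l_1}\int_\Sigma a_lu_l$ with smooth $a_l$.

Since $s\chi_l=(l+1)\chi_{l+1}$, the operator $\Delta$ sends $u\chi_l$ to
$(\sigma u)\chi_{l-2m}$ plus terms of higher index, whose coefficients are
differential operators applied to $u$. Here $\sigma$ is the principal symbol
at $\rd s$, up to sign, and so it is invertible. By recursion, $\Delta$ has an
admissible inverse on $\cP/\Gamma(N)$.

Given $u\in\cP$, we can thus find $w\in\cP$ with $\Delta w-u$ smooth. By
elliptic regularity $\Delta^{-1}u-w$ is smooth, so $\Delta^{-1}u\in\cP$.

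Now let $\ell\in\cP'$. Its restriction to $\Gamma(N)$ is the $L^2$ pairing
with some $u_\ell\in\cP$, and every element of $\cP$ arises in this way.
Choose $\ell_1\in\cP'$ that restricts to $\Delta^{-1}u_\ell$. Then
$\ell-\ell_1\Delta-(\Pi_0u_\ell,-)_{L^2}$ vanishes on $\Gamma(N)$. It
therefore equals $\ell_2\Delta$ for some $\ell_2\in\cP'$. Hence
$\ell\Delta^{-1}=(\ell_1+\ell_2)(1-\Pi_0)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The condition is part of (L1), so it is necessary. We assume it and verify
Definition~\ref{def:Lefschetz}. Write $\Omega^\flat\colon F\to F'$ for the map
given by $\Omega_0$. The constant term of~\eqref{eq:BVBFV} is Green's formula,
which says that
\begin{equation}\label{eq:Green}
  \mu_1(1_Mu)-1_M\mu_1u=\pm\Omega^\flat\pi u\qquad\text{for }u\in E .
\end{equation}

\emph{Step 1: the boundary complex.}
By~\eqref{eq:Green}, the complex $\cP/\Gamma(N)=F\oplus F'$ is the cone of
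$\Omega^\flat$. The map $G$ contracts it. The matrix entries of $G$ then
provide an admissible homotopy inverse of $\Omega^\flat$, together with
admissible homotopies. In particular, $\Omega^\flat$ is bijective on
cohomology.

We use the following observation. Suppose that $\phi$ and $\psi$ are chain
maps with $\psi\phi=1-\mu_1K-K\mu_1$, and that $g$ is a generalised inverse of
the differential on the target of $\phi$ in some degree. Then, in that degree,
\begin{equation}\label{eq:transfer}
  \mu_1(\psi g\phi+K)\mu_1=\mu_1 .
\end{equation}
The differential of $F'$ in degree $k\geq0$ is the transpose of that of $F$ in
degree $-k-1<0$, so it is regular. By~\eqref{eq:transfer} with
$\phi=\Omega^\flat$, the differential of $F$ is regular in all degrees. Hence
$F'$ has regular differential and cohomology $H_\partial'$, and
$\Omega^\flat\colon H_\partial\to H_\partial'$ is bijective.

\emph{Step 2: the bulk complex.}
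In the same way, $\cP$ is the cone of
$\phi=\Omega^\flat(\pi-\pi_-)\colon E\oplus E_-\to F'$. The entries of $G$ now
give maps $\psi$ and $K$ such that, modulo maps of finite rank, $\psi$ is a
chain map and $\psi\phi=1-\mu_1K-K\mu_1$. So~\eqref{eq:transfer} holds on
$E\oplus E_-$ modulo finite rank. By Lemma~\ref{lem:rank}, the differential of
$E\oplus E_-$ is regular, and hence so is that of the summand $E$.

Let $i_1\colon H\to E\oplus E_-$ and $r_1\colon E\oplus E_-\to H$ be the
linear inclusion and projection, and let $i_1^\partial$ be the inclusion of
$H_\partial$ in $F$. The map $\pi i_1-i_1^\partial\pi_*$ takes exact values,
and $r_1\mu_1=0$. Therefore
\[
  (r_1\psi\Omega^\flat i_1^\partial)\,\pi_*
  \equiv r_1\psi\phi i_1\equiv1
\]
modulo finite rank. By Lemma~\ref{lem:rank}, $\pi_*$ is regular. This proves
(L1).

\emph{Step 3: duality.}
Identify $E'$ with the elements of $\cP$ supported in $M$. Restriction to the
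interior gives an exact sequence of complexes $0\to F'\to E'\to E\to0$.
By~\eqref{eq:Green} and (L1), its long exact sequence is, up to signs and
shifts,
\[
  H\xrightarrow{\ \Omega^\flat\pi_*\ }H_\partial'
  \xrightarrow{\ \pi_*^{\mathsf T}\ }H'\longrightarrow
  H\xrightarrow{\ \Omega^\flat\pi_*\ }H_\partial' .
\]
Exactness at the first $H_\partial'$ says that $\Omega^\flat\Lambda$ is the
annihilator of $\Lambda$. Together with Step~1, this is (L2).

Exactness also identifies $H'/\im\pi_*^{\mathsf T}$ with $Y$. Since $\pi_*$ is
regular, restriction identifies the same quotient with $Y'$. As $\pi$ is
surjective, each class in $Y$ has a representative $u$ with $\pi u=0$. Then
$1_Mu$ is a cocycle of $E'$ that lifts $u$, and it restricts to $\omega(u,-)$
on $Y$. So the resulting bijection $Y\to Y'$ is induced by $\omega_Y$. This
is (L3).

\emph{Step 4: finite type.}
Without ghosts there is nothing to check. In the finite-type case, only
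$k=-1$ is at issue. Consider the jet of a section $v$ of the bundle with
connection. Its normal derivatives are determined recursively by $v|_\Sigma$
and the normal component of $\nabla v$. The tangential component determines
$v|_\Sigma$ up to the finite-dimensional kernel of the elliptic operator
$\nabla_\Sigma^*\nabla_\Sigma$, by means of its Green's operator on $\Sigma$.
This defines an admissible map $L$ on jets with $L\nabla\equiv1$ modulo finite
rank. Then $eLD\mu_1=eL\nabla j\equiv1$, and Lemma~\ref{lem:rank} applies.
\end{proof}

\begin{remark}[Smaller boundary algebras]\label{rem:smaller}
Let $\rho\colon F\to\tilde F$ be a quasi-isomorphism to a boundary algebra
with regular differential, such that $\alpha=\rho^*\tilde\alpha$. If $\pi$ is
Lefschetz, then so is $\rho\pi$. Indeed, the bijection induced by $\rho$ on
cohomology preserves $\Omega_0$, so its inverse is admissible by (L2). The
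conditions of Definition~\ref{def:Lefschetz} then carry over.
\end{remark}

\section{Examples}

\subsection{Scalar field theory}\label{sec:scalar}

There are no ghosts, so Theorem~\ref{thm:elliptic} applies to scalar fields
with any mass and any local interactions. We may take for $N$ the double of
$M$, with any extension of the metric.

Consider the cubic theory of~\cite{ABKWY} with $m^2\geq0$, on a connected $M$
with $\Sigma\neq\emptyset$. A formal linear solution is determined by its
Cauchy data, which are arbitrary, and the linear operator is surjective on
jets. So Remark~\ref{rem:smaller} applies to the boundary algebra of Cauchy
data $(q,p)=(\phi|_\Sigma,-\partial_N\phi)$, where $\partial_N$ is the outward
normal derivative. The Dirichlet problem is uniquely solvable. Hence these
coordinates form a polarisation, and $Y=0$. Moreover $\eta=0$ and $f=0$.

Equation~\eqref{eq:onshell} now reads $S^\circ(q)=S(\phi_q)$, where $\phi_q$
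is the perturbative solution with boundary value $q$. The quadratic term is
given by the Dirichlet-to-Neumann operator. The higher terms are the Witten
diagrams built from the Poisson kernel and the Dirichlet propagator. By
Theorem~\ref{thm:minimal}(iii), every retract leads to this same function once
the structure is brought to normal form. This includes the retract of
Section~\ref{sec:example}.

This also addresses the question in~\cite{ABKWY} about the relation
to~\cite{CEH}. The scalar complex of~\cite{CEH} has differential
$(\Delta-m^2,\partial_N)$, with $\Delta$ now the Laplace--Beltrami operator.
Up to sign, it is the homotopy fibre of $p\circ\pi_1$. The same fibre for our
minimal model is $B\to P$, with $q\mapsto\partial S^\circ/\partial q$. It is
quasi-isomorphic to the former by the five lemma. Its differential is the
two-point function, which explains why the boundary theory of~\cite{CEH} is
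not minimal.

\subsection{Gauge theory}

Let $\fg$ be a metric Lie algebra. We denote spaces of differential forms by
$\mathcal A^\bullet$.

\paragraph{Chern--Simons theory.}
Let $M$ be a compact oriented three-manifold. Take
$E=\mathcal A^\bullet(M,\fg)[1]$ and $F=\mathcal A^\bullet(\Sigma,\fg)[1]$,
with restriction as $\pi$ and the Atiyah--Bott form as $\Omega$. The
cohomologies are finite-dimensional, so we may declare all functionals
admissible. Conditions (L2) and (L3) are then Poincar\'e--Lefschetz duality,
and $Y$ is the image of $H^\bullet(M,\Sigma)\otimes\fg$ in
$H^\bullet(M)\otimes\fg$, shifted in degree. Thus the relative minimal model
of~\cite{ABKWY} can be made cyclic. The last term of~\eqref{eq:onshell} is a
Wess--Zumino term.

\paragraph{Yang--Mills theory.}
The gauge symmetry is irreducible of finite type, with $j=e=D=1$ and $\nabla$
the background connection. So Theorem~\ref{thm:elliptic} applies in every
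dimension, also with gauge-invariant higher-derivative vertices.

We spell this out for the four-dimensional theory of~\cite{ABKWY}, including
the $\theta$-term. Let $M$ be oriented, with $M$ and $\Sigma$ connected. The
boundary algebra $\tilde F$ used there consists of
\[
  \gamma\in\mathcal A^0(\Sigma,\fg),\qquad
  (a,\beta)\in\mathcal A^1(\Sigma,\fg)\oplus\mathcal A^2(\Sigma,\fg),\qquad
  a^+\in\mathcal A^3(\Sigma,\fg).
\]
The pair $(a,\beta)$ is the pullback of $(A,*F_A+\theta F_A)$, where $F_A$ is
the curvature. The differential of $\tilde F$ is regular by Hodge theory. The
map $\rho$ from jets is injective on cohomology, since it preserves the
non-degenerate form $\Omega_0$. It is surjective in degree $-1$, where the
classes are constants, and hence by duality in degree $1$. In degree $0$, any
$(a,\beta)$ with $\rd\beta=0$ extends to a formal Maxwell field: solve the
tangential equations in radial gauge, and the Gauss constraint propagates. So
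Remark~\ref{rem:smaller} applies.

Let $B$ consist of the constant $\gamma$ and the coclosed $a$. Let $P$ consist
of the closed $\beta$ and of $H^3(\Sigma)\otimes\fg$. We check that
$\Lambda\oplus P=H_\partial$. In degree $-1$, all constants extend to $M$.
Since $\Lambda$ is isotropic, it then vanishes in degree $1$.

In degree $0$, extend $a$ to a one-form $A_0$. The Hodge--Morrey
decomposition~\cite{Schwarz} writes $\rd A_0$ as $\rd A_1$ plus a coclosed
form, where $A_1$ has vanishing pullback. Then $A_0-A_1$ is a Maxwell field
with boundary value $a$. Conversely, a Maxwell field with exact pullback is
closed, by integration by parts, so it has $\beta=0$. Hence $(B,P)$ is a
polarisation, and $Y^0=H^1(M,\Sigma)\otimes\fg$, with $Y^1$ its dual.

Here both corrections in~\eqref{eq:onshell} can be made to vanish. The path is
constant because $P^{-1}=0$. For $f$, note that $\tilde F$ is the cotangent
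bundle of the algebra of pairs $(\gamma,a)$, and that $\tilde\alpha$ is its
Liouville form. Apply Lemma~\ref{lem:decomposition} to the algebra of pairs,
and take the cotangent lift. This gives $\tilde F\cong H_\partial\times T^*C$
with $\tilde\alpha=\alpha^\circ+\alpha_C$. So $\eta$ and $f$ are pulled back
from $T^*C$. A solution in $T^*C$ has $\beta$ closed and coexact, hence zero.
Therefore $\alpha_C$ vanishes on solutions, and so does $f$.

On solutions, the action of the cyclic minimal model is thus exactly the
Yang--Mills action with its $\theta$-term. This action is conformally
invariant in four dimensions. The result therefore also describes the
tree-level gluon correlators on conformally compact four-manifolds, including
Euclidean $\mathrm{AdS}_4$.

\paragraph{Einstein gravity.}
Let $(N,g)$ be a closed Riemannian Einstein manifold of dimension at least
three. The BV complex of gravity around $g$ is elliptic, and $\mu_1$ sends a
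vector field $v$ to $w=\mathcal L_vg$. The identity
\[
  \nabla_a\nabla_bv_c
  =\tfrac12(\nabla_aw_{bc}+\nabla_bw_{ac}-\nabla_cw_{ab})
  +(\text{curvature})\cdot v
\]
shows that the gauge symmetry is of finite type. Here $jv=(v,\nabla v)$, and
the connection is that of Killing transport. So gravity has a cyclic relative
minimal model on every smoothly bounded domain in $N$. This holds although its
Dirichlet problem is not elliptic~\cite{Anderson}, because the polarisation of
Lemma~\ref{lem:polarisation} need not be local.

\paragraph{A theory that is not Lefschetz.}
The condition in Theorem~\ref{thm:elliptic} can fail. Take the real part of
abelian holomorphic Chern--Simons theory on $N=\mathbb R^6/2\pi\mathbb Z^6$,
with $M=\{0\leq x_6\leq\pi\}$. Let $\nu$ be a Liouville number. Choose a
constant complex structure for which $\zeta=\rd x_1+\nu\,\rd x_2$ annihilates
the complex tangent spaces of $\Sigma$. Then
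$\mathrm i\zeta+\varsigma\,\rd x_6$ has type $(1,0)$ for some
$\varsigma\in\mathbb C$.

Choose integers $a\to\infty$ and $b$ such that $a\nu-b$ decays faster than
every power of $a$. Let $c$ be the jet of
$\exp(\mathrm iax_1+\mathrm ibx_2+a\varsigma x_6)$ along $x_6=0$, extended by
zero on the other boundary component. Then $\bar\partial c\to0$ in the
Fr\'echet space $F^0$. An admissible generalised inverse $g$ would be
continuous, by the closed graph theorem. Since $\nu$ is irrational, the kernel
of $\bar\partial$ on $F^{-1}$ consists of locally constant functions. So
$c-g\bar\partial c$ would be locally constant, with $g\bar\partial c\to0$.
This is impossible, because $c$ restricts to a non-trivial character of the
boundary torus.

\end{document}
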